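\documentclass{amsart}
\usepackage{amssymb,mathtools,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Completed cohomology and unit branches of $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
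We prove that the cyclotomic invariants $\mu$ and $\lambda$ of a modular form both vanish on at least a constant times $\sqrt p$ of the $p-1$ Teichm\"uller branches. In tame level one the bound is uniform in the form, and it applies to Kato's Euler system even when the form is supercuspidal at $p$. In level $N$ it holds for every newform of weight at least $3$ and all large $p$, after a twist by a character modulo $N$. The proof uses Wronskians to show that a non-Eisenstein solution of Manin's relations modulo $p$ cannot be sparse. Greenberg's conjecture, which predicts $\mu=0$ on every branch, is not proved.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent Let $f$ be a cuspidal newform of weight $k\geq2$. Zhou \cite{Z} proved that the modular symbol $\{0-\infty\}$, seen as a functional on completed cohomology, is the localization at $p$ of Kato's Euler system \cite{K}, provided the Galois representation $V_f$ is absolutely irreducible at $p$. Colmez and Wang \cite{CW} obtained this identification in families. So the divisibility of Kato's class, like that of the $p$-adic $L$-function, is a question about modular symbols modulo $p$.

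Both objects have $p-1$ branches, indexed by the characters $\chi$ modulo $p$. When the residual representation $\overline\rho_f$ is irreducible, one expects $\mu=0$ on every branch. This is Greenberg's conjecture \cite{G}, the analogue of the theorem of Ferrero and Washington \cite{FW}.

The closest earlier results concern weight two. Kim and Sun \cite{KS} and He and Yan \cite{HY} relate the conjecture to the generation of homology by symbols with $p$-power denominators, and \cite{HY} proves its analytic form for $p=2,3$. Geng and Zhai \cite{GZ} prove it on the trivial branch for a fixed elliptic curve and all large $p$. They also bound from below the number of branches with unit constant term. Pa\c{s}ol and \c{T}urca\c{s} \cite{PT} treat weight two newforms on average over Galois orbits. These last two papers compare the complex size of a sum of modular symbols with $p$. They rely on the logarithmic growth of weight two symbols, which fails in higher weight.

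We give an algebraic argument which does not depend on the size of the symbols. For a nontrivial character $\chi$ modulo $p$ with Gauss sum $G(\chi)$, put
$$\cL(f,\chi)=\frac{G(\chi)\,L(f,\overline\chi,1)}{\Omega_f^{\pm}},\qquad \pm1=\chi(-1),$$
with the integrally normalized periods of Section 1. Write $f_\xi$ for the newform attached to the twist of $f$ by a Dirichlet character $\xi$.

\begin{theorem}\label{A}
Let $f$ be a newform of weight $k\geq3$ and level $N$. For every sufficiently large prime $p$, there are at least $\sqrt p/4$ nontrivial characters $\chi$ modulo $p$ such that $\cL(f_\xi,\chi)$ is a $p$-adic unit for some character $\xi$ modulo $N$.

If $f$ is ordinary at $p$, the $\chi$-branch of the $p$-adic $L$-function of $f_\xi$ is then a unit, that is, it has $\mu=\lambda=0$.
\end{theorem}

In tame level one no twist is needed, and the bound is uniform in $f$. Let $\cO$ be the coefficient ring and $\varpi$ a uniformizer. Let $\Pi_f^\pm$ be the unit ball of the $(\pm,f)$-eigenspace in completed cohomology. Let $\cH_f^\pm$ be the module of $\cO$-valued functionals on $\Pi_f^\pm$ fixed by $\mat p001$, and let $\cM_f^\pm\in\cH_f^\pm$ be the restriction of $\{0-\infty\}$.

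The algebra $\cO[[\Z_p^\times]]$ acts on $\cH^\pm_f$ by precomposition with the matrices $\mat t001$. Let $\mathfrak m_\chi$ be its maximal ideal generated by $\varpi$ and the elements $[t]-\chi(t)$. We say that $\cM_f^\pm$ is \emph{primitive at $\chi$} if $\cM_f^\pm\notin\mathfrak m_\chi\cH_f^\pm$. This is the condition ``$\mu=\lambda=0$'' in a form that needs no $p$-adic $L$-function. Under the hypothesis of \cite{Z}, $\cH_f^\pm$ is a lattice in $H^1_{\mathrm{Iw}}(\Q_p,V_f^*)$, and $\cM_f^+-\cM_f^-$ corresponds to Kato's class.

\begin{theorem}\label{B}
Let $p\geq5$, and let $f$ be a newform of weight $k\geq2$ and level $p^n$, $n\geq0$, with $\overline\rho_f$ irreducible. Fix a sign $\pm$.
\begin{enumerate}
\item $\cM_f^\pm$ is primitive at more than $\sqrt p/11-2$ characters $\chi$.
\item If $f$ has level one and is ordinary at $p$, then the $\chi$-branch of its $p$-adic $L$-function is a unit for more than $\sqrt p/11-3$ characters with $\chi(-1)=\pm1$.
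\end{enumerate}
\end{theorem}

These results fall short of Greenberg's conjecture. They reach about $\sqrt p$ of the branches, they do not say which ones, and for $N>1$ they allow a twist.

The strategy is as follows. The symbols with denominator $p$ form a homogeneous function $F$ on $\F_p^2\setminus\{0\}$, and the coefficients of $F$ are the numbers $\cL(f,\chi)$ modulo $p$. In level one, Manin's three-term relation \cite{Ma} reads
$$F(x,y)+F(y,z)+F(z,x)=0\qquad(x+y+z=0).$$
If few coefficients are nonzero, this is a short linear relation among monomials in $x,y,z$. The Wronskian inequality of Voloch \cite{V} and Brownawell--Masser \cite{BM} forces all the exponents to be small. The relation then holds between rational functions, and their poles show that the symbol is Eisenstein.

\vskip 1em
\noindent\textbf{Organization of the paper.} Section 1 fixes notation. Section 2 treats symbols with values in polynomials, and Section 3 treats symbols with values in a principal series of $\GL_2(\F_p)$. Section 4 proves Theorem \ref{A} and Theorem \ref{B}(2). Section 5 proves Theorem \ref{B}(1).

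\section{Notations and conventions}

\noindent Throughout, $p\geq5$, $p\nmid N$ and $\F=\overline\F_p$. We fix embeddings of $\overline\Q$ into $\C$ and $\overline\Q_p$. Congruences between algebraic numbers are taken modulo the resulting prime.

Let $\Delta$ be the group of degree zero divisors on $\PP^1(\Q)$. Put $\{\alpha,\beta\}=[\beta]-[\alpha]$ and $D_0=\{0,\infty\}$. The divisors $gD_0$ with $g\in\SL_2(\Z)$ generate $\Delta$ \cite{Ma}. Vectors $v=(x,y)$ are columns, and $z=-x-y$ in Sections 2 and 3. The matrices $\sigma=\mat0{-1}10$ and $\tau=\mat{-1}{-1}10$ generate $\SL_2(\Z)$, and
$$\sigma^{-1}(x,y)=(y,-x),\qquad\tau^{-1}(x,y)=(y,z),\qquad\tau\sigma=\mat{-1}10{-1}.$$
In particular $(\tau\sigma)^{2N}=\mat1{-2N}01\in\Gamma(N)$.

For a cusp form $h$ of weight $k$ and a binary form $Q(X,Y)$ of degree $k-2$, put
$$\Phi_h(\{\alpha,\beta\})(Q)=-2\pi i\int_\alpha^\beta h(z)Q(z,1)\,dz,\qquad(\Phi|g)(D)(Q)=\Phi(gD)(Q\circ g^{-1}).$$
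Then $\Phi_h|g=\Phi_{h|g}$ for $g\in\SL_2(\Z)$. Let $\iota=\mat{-1}001$. For a newform $f$ one can write $\Phi_f=\Omega_f^+\Phi_f^++\Omega_f^-\Phi_f^-$, where $\Phi_f^\pm|\iota=\pm\Phi_f^\pm\neq0$, and where the values of $\Phi_f^\pm$ on integral forms $Q$ are integers of a number field \cite{Sh,AS}. We scale the periods so that these values are $p$-integral and not all congruent to $0$. For fixed $f$, one choice works for all large $p$.

Put $\varphi_f^\pm(D)=\Phi_f^\pm(D)(Y^{k-2})$. For $\chi$ nontrivial modulo $p$, Birch's formula gives
\begin{equation}\label{birch}
\sum_{a\bmod p}\chi(a)\,\varphi_f^\pm(\{a/p,\infty\})=\begin{cases}\cL(f,\chi),&\chi(-1)=\pm1,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Suppose $f$ has level $N$ and is ordinary, with unit root $\alpha_p$. Then the $\chi$-branch of its $p$-adic $L$-function is an integral power series with constant term $\alpha_p^{-1}\cL(f,\chi)$ \cite{MTT}. So this branch is a unit exactly when $\cL(f,\chi)$ is.

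\section{The three-term relation, polynomial case}

\noindent By a \emph{symbol of level $N$} we mean a homomorphism $\Psi$ from $\Delta$ to the $\F$-valued functions on $\F_p^2\setminus\{0\}$ such that
$$\Psi(\gamma D)(\gamma v)=\Psi(D)(v)\qquad(\gamma\in\Gamma(N)).$$
Its \emph{components} are the functions $F_g(v)=\Psi(gD_0)(gv)$ for $g\in\SL_2(\Z)$. They depend only on $g$ modulo $N$. Since $1+\sigma$ and $1+\tau+\tau^2$ kill $D_0$, we have
\begin{gather}
F_g(x,y)+F_{g\sigma}(y,-x)=0,\label{two}\\
F_g(x,y)+F_{g\tau}(y,z)+F_{g\tau^2}(z,x)=0.\label{three}
\end{gather}

For a prime $q\equiv1\pmod{Np}$, put $(T_q\Psi)(D)=\sum_\delta\Psi(\delta D)$. Here $\delta$ runs over the $q+1$ classes, modulo $\Gamma(Np)$ on the left, of integral matrices $\delta\equiv1\pmod{Np}$ of determinant $q$.

\begin{definition}
A symbol $\Psi$ is \emph{non-Eisenstein} if $\Psi\neq0$ and $T_q\Psi=t\Psi$ for some such $q$ and some $t\in\F$ with $t\neq2$.

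It \emph{splits} if $F_g=A_g+B_g$ for functions $A_g,B_g$ depending only on $g$ modulo $N$ and satisfying
\begin{equation}\label{split}
A_g(x,y)+B_{g\sigma}(y,-x)=0,\quad B_g(x,y)+A_{g\sigma}(y,-x)=0,\quad B_g(x,y)+A_{g\tau}(y,z)=0.
\end{equation}
\end{definition}

Note that \eqref{split} implies \eqref{two} and \eqref{three} for the functions $A_g+B_g$.

\begin{lemma}\label{boundary}
A non-Eisenstein symbol does not split.
\end{lemma}

\begin{proof}
Suppose $\Psi$ splits. By \eqref{split}, $B_{gh}(h^{-1}v)=B_g(v)$ for $h=\sigma^2$ and for $h=\tau\sigma$. These two matrices generate the stabilizer of $\infty$. So $b(g\infty)=B_g\circ g^{-1}$ defines a $\Gamma(Np)$-invariant function $b$ on $\PP^1(\Q)$. The first relation in \eqref{split} gives $\Psi(gD_0)=b(g\infty)-b(g0)$. Hence $\Psi(\{\alpha,\beta\})=b(\beta)-b(\alpha)$ for all cusps $\alpha,\beta$.

Let $u\in\Z^2$ be primitive and let $\delta$ be as above. One of $\delta u$ and $\delta u/q$ is a primitive vector, and it is congruent to $u$ modulo $Np$. So $\delta$ preserves every $\Gamma(Np)$-orbit of cusps, and $T_q\Psi=(q+1)\Psi=2\Psi$.
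\end{proof}

A \emph{circuit} is a linearly dependent indexed family of nonzero vectors whose proper subfamilies are independent. By induction on the support, every linear relation among nonzero vectors is a sum of relations supported on circuits inside its support. The next lemma is a version of the inequality in \cite{V,BM}.

\begin{lemma}\label{wronski}
Let $h_1,\dots,h_n\in\F[x,y]$ be a circuit of forms of degree $w<p$. Let $a_i,b_i,c_i$ be the exponents of $x,y,z$ in the factorization of $h_i$, and put $e=\sum_i(w-a_i-b_i-c_i)$. Then
$$\min_i a_i+\min_i b_i+\min_i c_i\ \geq\ w-\binom{n-1}2-e.$$
\end{lemma}

\begin{proof}
Choose an affine coordinate on $\PP^1_\F$ in which the zeros of $x,y,z$ are finite. The $h_i$ span a space of polynomials of dimension $m=n-1$. Its Wronskian $W$ is independent of the basis, up to a nonzero scalar.

Take a basis with distinct degrees $d_1,\dots,d_m\leq w$. These are distinct modulo $p$, so their Vandermonde determinant is nonzero. Hence $W\neq0$, and
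$$\deg W=\sum d_i-\binom m2\leq mw-2\binom m2.$$
Any $m$ of the $h_i$ also form a basis. Omitting one with minimal $a_i$ shows that $W$ vanishes at $x=0$ to order at least $\sum a_i-\min a_i-\binom m2$. The same holds for $y$ and $z$. Adding the three bounds gives
$$nw-e-(\min a_i+\min b_i+\min c_i)-3\binom m2\leq mw-2\binom m2.\qedhere$$
\end{proof}

\begin{prop}\label{poly}
Let $\Psi$ be a symbol whose components are forms of degree $w<p$, each with at most $m$ monomials. If $w>(3m-1)(3m-2)$, then $\Psi$ splits.
\end{prop}

\begin{proof}
We may assume $m\geq1$. Put $H=\binom{3m-1}2$, so that $2H<w$. Expand \eqref{three} as a relation among at most $3m$ monomials in $x,y,z$.

The monomials coming from any one of the three terms are independent, so a circuit meets at least two terms. Two of the three minima in Lemma \ref{wronski} are therefore zero. Since $e=0$, all members of the circuit are divisible by the same one of $x^{w-H}$, $y^{w-H}$, $z^{w-H}$. No monomial is divisible by two of these.

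Thus $F_g=A_g+B_g$, where $A_g$ collects the monomials divisible by $x^{w-H}$ and $B_g$ those divisible by $y^{w-H}$. Summing the circuit relations that belong to $y^{w-H}$ gives the third relation in \eqref{split}. The other two follow by comparing monomials in \eqref{two}.
\end{proof}

\section{The three-term relation, principal series case}

\noindent Let $0\leq r\leq p-2$ and $d=p-1-r$. \emph{If $r=0$, we assume in this section that $N=1$.} Let $I_r$ be the space of functions $F:\F_p^2\setminus\{0\}\to\F$ with $F(tv)=t^{-r}F(v)$. Where $xy\neq0$ we can write
$$F(x,y)=\sum_{j\bmod p-1}c_j(F)\,x^jy^{-r-j},\qquad c_j(F)=-\sum_{x\in\F_p^\times}x^{-j}F(x,1).$$
Let $\Psi$ be a symbol with values in $I_r$. Call $j$ a \emph{frequency} of $\Psi$ if $c_j(F_g)\neq0$ for some $g$, and let $s$ be the number of frequencies.

\begin{prop}\label{series}
If $3\binom{3s+2}2+11r<p-2$, then $\Psi$ splits.
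\end{prop}

\begin{proof}
Put $K=\binom{3s+2}2+3r$. The hypothesis says that $3K+2r<p-2$.

\emph{Step 1. Every frequency has a representative $j$ with $|j|\leq K$.}

Multiply \eqref{three} by $y^r$, and restrict to the $p-2$ points of $\PP^1(\F_p)$ where $xyz\neq0$. The first term agrees there with a form $P_1(x,y)$ of degree $p-1$ having at most $s$ monomials. The second agrees with a similar form $P_2(y,z)$.

The third term is a combination of at most $s$ functions $y^rz^jx^{-r-j}$ with $-r<j\leq d$. Those with $j\geq0$ agree with the monomials $y^rz^jx^{d-j}$; call their contribution $P_3$. Those with $j<0$ vanish at $y=0$ and have poles of order less than $r$ at $x=0$ and at $z=0$. By partial fractions, they are combinations of $(y/x)^i$ and $(y/z)^i$ with $0<i<r$. At our points these agree with $y^ix^{p-1-i}$ and $y^iz^{p-1-i}$.

The forms of degree $p-1$ vanishing at our $p-2$ points make up a plane. It is spanned by $x^{p-1}-y^{p-1}$ and $z^{p-1}-y^{p-1}$. We thus obtain an identity of forms of degree $p-1$,
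$$P_1+P_2+P_3+C_1+C_2+\kappa\,y^{p-1}=0,\qquad x^d\mid C_1,\quad z^d\mid C_2,\quad\kappa\in\F.$$
Regard it as a relation among the monomials of $P_1,P_2,P_3$ and those of the last three terms that are nonzero. There are at most $3s+3$ forms. Only $C_1$ and $C_2$ contribute to the number $e$ of Lemma \ref{wronski}, so $e\leq2r$.

Let $x^jy^{p-1-j}$ occur in $P_1$, and choose a circuit containing it. Then $\min c_i=0$. The circuit has a member that does not come from $P_1$. In that member the exponent of $x$ or the exponent of $y$ is at most $r$. By Lemma \ref{wronski}, either $\min b_i\geq p-1-K$ or $\min a_i\geq p-1-K$. So $j\leq K$ or $j\geq p-1-K$. As $g$ was arbitrary, Step 1 follows.

\emph{Step 2. Passage to rational functions.}

Put $G_g=\sum_{|j|\leq K}c_j(F_g)\,x^jy^{-r-j}\in\F(x,y)$. Substitute the $G_g$ in the left side of \eqref{two} or \eqref{three} and multiply by $(xyz)^{K+r}$. The result is a form of degree $3K+2r<p-2$ with $p-2$ zeros. So the $G_g$ satisfy \eqref{two} and \eqref{three} identically.

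\emph{Step 3. The poles.}

Write $\sim$ for equality modulo functions with no pole along $y=0$. By \eqref{three} and \eqref{two},
$$G_g(v)\sim-G_{g\tau}(\tau^{-1}v)=G_{g\tau\sigma}\big((\tau\sigma)^{-1}v\big).$$
The matrix $\tau\sigma$ preserves the line $y=0$. Iterating $2N$ times gives $G_g(x,y)\sim G_g(x+2Ny,y)$. This remains true after we delete the term in $y^{-r}$ from $G_g$.

Let $c\,x^jy^{-m}$ be the remaining term with $m$ largest, if there is one. Then $0<|j|<p$. The expansion of $G_g(x+2Ny,y)-G_g(x,y)$ in powers of $y$ begins with $2Njc\,x^{j-1}y^{1-m}\neq0$. Hence $m\leq1$.

So every monomial of $G_g$ other than $y^{-r}$ has $y$-exponent at least $-1$. By \eqref{two}, every monomial other than $x^{-r}$ has $x$-exponent at least $-1$. For $r\geq1$ it follows that
\begin{equation}\label{shape}
G_g=a_gx^{-r}+b_gy^{-r}+\frac{c_g}{xy},\qquad\text{with }c_g=0\text{ unless }r=2.
\end{equation}
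Comparing coefficients in \eqref{two}, and poles of order $r$ in \eqref{three}, we get
\begin{equation}\label{coeff}
a_g+(-1)^rb_{g\sigma}=0,\qquad b_g+a_{g\sigma}=0,\qquad b_g+a_{g\tau}=0,
\end{equation}
as well as $c_g=c_{g\sigma}$. What is left of \eqref{three} is $c_gz+c_{g\tau}x+c_{g\tau^2}y=0$, so $c_g=c_{g\tau}$. Thus $c_g=c$ is independent of $g$.

If $r=0$, then $N=1$ and $G_g=\alpha\,x/y+\beta\,y/x+\gamma$ is independent of $g$. Relation \eqref{two} gives $\alpha=\beta$ and $\gamma=0$, and then \eqref{three} gives $3\alpha=0$. So \eqref{shape} and \eqref{coeff} hold with $a_g=b_g=c=0$.

\emph{Step 4. The axes.}

By \eqref{coeff}, the functions $a_gx^d$ and $b_gy^d$ satisfy \eqref{split}. Hence the functions $E_g=F_g-a_gx^d-b_gy^d$ satisfy \eqref{two} and \eqref{three}. They equal $c/(xy)$ where $xy\neq0$.

Suppose $r=2$. Relation \eqref{three} at $(x,y)=(1,0)$ gives $E_g(1,0)+E_{g\tau}(0,-1)=c$. By \eqref{two} and homogeneity, this says
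$$E_g(1,0)-E_{g\tau\sigma}(1,0)=c.$$
Summing over $g(\tau\sigma)^i$ for $0\leq i<2N$ gives $2Nc=0$.

So $c=0$ in every case, and $E_g$ is supported on the two axes. Let $A'_g$ be its part on $x=0$ and $B'_g$ its part on $y=0$. Restricting \eqref{two} and \eqref{three} to these lines shows that $A'_g,B'_g$ satisfy \eqref{split}. Therefore $A_g=a_gx^d+A'_g$ and $B_g=b_gy^d+B'_g$ split $\Psi$.
\end{proof}

Proposition \ref{series} is useful only when $r$ is small. To bound $r$, we use the usual intertwining operator. For $r\geq1$ and $F\in I_r$, put
$$(RF)(v)=\sum_{u\in\PP^1(\F_p)}F(u)\det(u,v)^r.$$
This is a form of degree $r$ in $v$, and $R$ commutes with $\SL_2(\F_p)$. For $0<i<r$, the coefficient of $x^{r-i}y^i$ in $RF$ is $\pm\binom ri c_{-i}(F)$.

\begin{theorem}\label{main}
Let $\Psi$ be a non-Eisenstein symbol with values in $I_r$, having $s$ frequencies.
\begin{enumerate}
\item We have $\frac32(3s+2)(3s+1)+11r\geq p-2$.
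\item If $r\leq(p-1)/2$, or if $r\geq1$ and $R\Psi\neq0$, then $s>\sqrt p/11-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma \ref{boundary} and Proposition \ref{series}.

For (2), we claim that $r\leq(3s+5)(3s+4)$. We may assume $r\geq1$. If $R\Psi\neq0$, it is a non-Eisenstein symbol whose components are forms of degree $r$ with at most $s+2$ monomials. The claim then follows from Lemma \ref{boundary} and Proposition \ref{poly}.

Suppose instead that $R\Psi=0$ and $r\leq(p-1)/2$. Then $c_{-i}(F_g)=0$ for $0<i<r$. So $F_g$ is the sum of a form of degree $d$ with at most $s$ monomials and a function supported on the axes. The operator $R$ kills forms of degree $d$, because a form of degree $p-1$ sums to zero over $\PP^1(\F_p)$. It is injective on functions supported on the axes. Hence $F_g$ is itself a form of degree $d$. Proposition \ref{poly} gives $d\leq(3s+5)(3s+4)$, and $r\leq d$ proves the claim.

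Inserting the claim in (1) gives $p<\frac{25}2(3s+5)^2$. This implies $s>\sqrt p/11-2$.
\end{proof}

\section{Special values of $L$-functions modulo $p$}

\begin{lemma}\label{cheb}
Let $f=\sum a_me^{2\pi imz}$ be a newform of level $Np^n$ with $\overline\rho_f$ irreducible. Then $a_q\not\equiv2$ for some prime $q\equiv1\pmod{Np}$.
\end{lemma}

\begin{proof}
Otherwise, by Chebotarev's theorem, $\overline\rho_f$ is unipotent on $G_{\Q(\mu_{Np})}$. The fixed vectors of this subgroup form a nonzero subrepresentation with abelian image. But $\overline\rho_f$ is odd and irreducible, hence absolutely irreducible.
\end{proof}

For the rest of this section $f$ has level $N$ and $\overline\rho_f$ is irreducible. Fix a sign, and let $\varphi:\Delta\to\F$ be the reduction of $\varphi_f^\pm$. Let $r\in[0,p-2]$ be congruent to $k-2$ modulo $p-1$. The $\Gamma_1(N)$-invariance of $\Phi_f^\pm$ gives
\begin{equation}\label{neben}
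\varphi(\gamma D)=\gamma_{22}^{\,r}\,\varphi(D)\qquad(\gamma\in\Gamma_1(N)\cap\Gamma_0(p)).
\end{equation}
Put $\eta=\mat100p$. For $v\in\F_p^2\setminus\{0\}$, choose $\gamma\in\Gamma(N)$ with $\gamma v=(0,1)$, and define
$$\Psi_f(D)(v)=\varphi(\eta\gamma D).$$

\begin{lemma}\label{construct}
$\Psi_f$ is a well-defined symbol of level $N$ with values in $I_r$. It is non-Eisenstein if $k-2<p$, or if $N=1$ and $f$ is ordinary.
\end{lemma}

\begin{proof}
If $\gamma\in\Gamma(N)$ has upper right entry divisible by $p$, then $\eta\gamma\eta^{-1}$ lies in $\Gamma_1(N)\cap\Gamma_0(p)$ and has the same diagonal as $\gamma$. So \eqref{neben} shows that the definition is independent of $\gamma$ and homogeneous of degree $-r$. Equivariance under $\Gamma(N)$ is immediate.

Let $q\equiv1\pmod{Np}$. The classes $\delta$ defining $T_q$ are permuted by conjugation by $\SL_2(\Z)$. They are represented by $\mat q001$ and by $\mat1{Npb}0q$ with $b$ modulo $q$. Their conjugates by $\eta$ are representatives for the classical operator $T_q$. Since $q^{k-2}\equiv1$, we get $T_q\Psi_f=a_q\Psi_f$. By Lemma \ref{cheb}, it remains to show that $\varphi\neq0$.

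Suppose $\varphi=0$. By invariance, $\Phi_f^\pm(D)$ kills the $(k-2)$-nd power of every linear form over $\F_p$. If $k-2<p$, these powers span all forms, contrary to our normalization. If $N=1$, use the Hecke relation
\begin{equation}\label{Tp}
a_p\Phi_f^\pm(D)(Q)=\sum_{b\bmod p}\Phi_f^\pm\big(\mat1b0pD\big)\big(Q(pX-bY,Y)\big)+\Phi_f^\pm\big(\mat p001D\big)\big(Q(X,pY)\big).
\end{equation}
Modulo $p$, the forms on the right are multiples of $Y^{k-2}$ or $X^{k-2}$. So $a_p\Phi_f^\pm\equiv0$, which is impossible when $f$ is ordinary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Here $N=1$, and $\Psi_f(D)(x,1)=\varphi\big(\mat1{-x}0pD\big)$. If $r\geq1$, then \eqref{Tp} with $Q=Y^{k-2}$ gives
$$(R\Psi_f(D))(1,0)=(-1)^r\sum_{x\in\F_p}\Psi_f(D)(x,1)=(-1)^ra_p\,\varphi(D).$$
So either $r=0$ or $R\Psi_f\neq0$. By Theorem \ref{main}(2), $\Psi_f$ has more than $\sqrt p/11-2$ frequencies.

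Its only component satisfies $F(x,1)=\varphi(\{-x/p,\infty\})$. Let $\omega$ be the Teichm\"uller character. By \eqref{birch}, each nonzero frequency $j$ gives a character $\chi=\omega^{-j}$ of the chosen parity for which $\cL(f,\chi)$ is a unit.
\end{proof}

For $N>1$ the other components involve twists of $f$. In weight two, Merel \cite{Me} has given an explicit formula of this kind. We need only a qualitative statement.

\begin{lemma}\label{twists}
For $g\in\SL_2(\Z)$, the symbol $\Phi_f^\pm|g$ is a $\overline\Q$-linear combination of symbols $\Phi_{f_\xi}^{\epsilon}\big|\mat{m/N}001$, where $\epsilon$ is a sign, $\xi$ is a character modulo $N$, and $m\mid N^2$.
\end{lemma}

\begin{proof}
For primes $q\equiv1\pmod N$, the operator $T_q$ on $S_k(\Gamma(N))$ commutes with $\SL_2(\Z)$. So $(f|g)(Nz)$ is a cusp form on $\Gamma_0(N^2)\cap\Gamma_1(N)$ with eigenvalue $a_q$ for all such $q$. It is therefore a combination of forms $f'(mz)$, where $m\mid N^2$ and $f'$ is a newform with the same eigenvalues at these primes.

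The Galois representations of $f$ and $f'$ are irreducible, and they become isomorphic over $\Q(\mu_N)$. Hence they differ by a character modulo $N$, and $f'=f_\xi$.

So the complex span $\mathcal V$ of the listed symbols contains every $\Phi_f|g$. Since $\mathcal V$ is stable under $\iota$, it also contains $\Phi_f|\iota g=(\Phi_f|\iota g\iota)|\iota$, and hence $\Phi_f^\pm|g$. All these normalized symbols take algebraic values. Applying a $\overline\Q$-linear projection $\C\to\overline\Q$ makes the coefficients algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
There are finitely many symbols $\Phi_f^\pm|g$. Fix an expression for each as in Lemma \ref{twists}. Take $p>k$ so large that all the coefficients are $p$-integral, that the fixed periods of all the $f_\xi$ are normalized at $p$, and that $\overline\rho_f$ is irreducible \cite{R}.

Now $r=k-2\geq1$, and $\Psi_f$ is non-Eisenstein. Theorem \ref{main}(1) gives $s\geq\sqrt{2p/27}-O_k(1)$. Since $2/27>1/16$, there are at least $\sqrt p/4$ nonzero frequencies when $p$ is large.

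To compute $F_g$, we may assume $g\equiv1\pmod p$. Then $g'=\eta g\eta^{-1}$ lies in $\SL_2(\Z)$ and has lower row congruent to $(0,1)$ modulo $p$. Given $x\in\F_p^\times$, choose $b\in N\Z$ with $b\equiv-x\pmod p$. Using $\gamma=g\mat1b01g^{-1}$ in the definition of $\Psi_f$, we find
$$F_g(x,1)=\varphi\big(g'\{b/p,\infty\}\big)\equiv(\Phi_f^\pm|g')(\{b/p,\infty\})(Y^{k-2}).$$
By Lemma \ref{twists}, $F_g(x,1)$ is therefore an $\F$-linear combination of the reductions of the functions
$$x\longmapsto\varphi_{f_\xi}^\epsilon(\{a/p,\infty\}),\qquad a\equiv-mN^{-1}x\pmod p.$$
If $c_j(F_g)\neq0$, then $x^j$ occurs in one of these functions. For $j\neq0$, formula \eqref{birch} shows that $\cL(f_\xi,\omega^{-j})$ is a unit. The last assertion follows from Section 1, because $f_\xi$ is ordinary whenever $f$ is.
\end{proof}

\begin{remark}
For Ramanujan's cusp form of weight $12$, the residual representation is irreducible when $p>7$ and $p\neq691$. Theorem \ref{main}(1) with $r=10$ then gives an explicit bound. For every prime $p>112$ other than $691$, there are more than $\sqrt{2(p-112)/27}-\frac32$ nontrivial characters of each parity for which $\cL(f,\chi)$ is a unit.
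\end{remark}

\section{Primitivity of Kato's Euler system}

\noindent In this section $N=1$. Put $G=\GL_2(\Q_p)$ and $K_n=1+p^nM_2(\Z_p)$. The modular curve of level $p^n$ is $\GL_2(\Z[1/p])^+\backslash(\mathfrak H\times G/K_n)$, where $\mathfrak H$ is the upper half plane. The compactly supported $H^1$ of each component is a space of modular symbols \cite[Proposition 4.2]{AS}.

So a class $v$ in completed cohomology modulo $\varpi$ is a function $v(D,h)$ on $\Delta\times G$ with three properties. It is additive in $D$, it is right invariant under some $K_n$, and
$$v(\gamma D,\gamma h)=v(D,h)\qquad(\gamma\in\GL_2(\Z[1/p])^+).$$
The group $G$ acts by right translation. Up to orientation, $\{0-\infty\}$ sends $v$ to $v(D_0,1)$.

\begin{proof}[Proof of Theorem \ref{B}(1)]
The lattice $\Pi_f^\pm$ is saturated in completed cohomology. So $W=\Pi_f^\pm/\varpi$ is a nonzero smooth $G$-stable space of such functions.

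Let $J\subset\GL_2(\Z_p)$ be the group of matrices that are lower triangular modulo $p$. Its pro-$p$ radical fixes a nonzero vector of $W$. Hence $W$ contains an eigenvector $v$ for $J$, with character $h\mapsto h_{11}^{m_1}h_{22}^{m_2}$, say. Let $r\in[0,p-2]$ be congruent to $m_1-m_2$ modulo $p-1$. The matrix $\mat0p10$ normalizes $J$ and exchanges $m_1$ and $m_2$. After applying it to $v$ if necessary, we have $r\leq(p-1)/2$.

For $u\in\F_p^2\setminus\{0\}$, choose $h\in\SL_2(\Z_p)$ whose second column reduces to $u$, and put
$$\Psi(D)(u)=v(D,h).$$
This is a well-defined symbol of level one with values in $I_r$. It is nonzero, because
$$G=\GL_2(\Z[1/p])^+\cdot\SL_2(\Z_p)\cdot\mat{\Z_p^\times}001.$$
The class $v$ has level $K_1$. For $q\equiv1\pmod p$, the Hecke operator at $q$ acts on each component of that level by the formula of Section 2. So $T_q\Psi=a_q\Psi$, and $\Psi$ is non-Eisenstein by Lemma \ref{cheb}. By Theorem \ref{main}(2), it has more than $\sqrt p/11-2$ frequencies.

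Let $F$ be the component of $\Psi$, and let $j$ be a frequency. The vector
$$w_j=\sum_{x\in\F_p^\times}x^{-j}\mat1x01v\ \in W$$
satisfies
$$\mat t001w_j=t^{m_1+j}w_j\quad(t\in\Z_p^\times),\qquad w_j(D_0,1)=-c_j(F)\neq0.$$
Put $\chi=\omega^{m_1+j}$. Evaluation at $w_j$ is a map $\cH_f^\pm\to\cO/\varpi$ which kills $\mathfrak m_\chi\cH_f^\pm$ and does not kill $\cM_f^\pm$. So $\cM_f^\pm$ is primitive at $\chi$. Distinct frequencies give distinct characters, which proves the theorem.
\end{proof}

\end{document}
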